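\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Inhomogeneous $\gamma$-law cosmologies beyond self-similarity: exact
gravitational waves in the $p=\varrho/3$ Friedmann universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all diagonal $G_2$ cosmologies with $p=\gamma\varrho$,
$\varrho>0$, $-1/3<\gamma<1$, $\gamma\neq0$, for which a certain conformal
rescaling of the metric orthogonal to the group orbits is flat. They form two
families. The first is elementary for every $\gamma$, and its self-similar
members include the models of Senovilla and Vera. For $p=\varrho/3$ the second
gives, in closed form, non-linear gravitational waves on the flat and open
Friedmann universes. These start at a spacelike big bang, are future causally
geodesically complete, isotropize, and reduce to pure tensor modes at small
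amplitude. We also obtain waves of {\it arbitrary} profile, including sandwich
waves propagating into Bianchi universes. Their source is the fluid alone if
$\gamma=-3/13$, and the fluid together with a massless scalar field for any
larger $\gamma$. A question of Senovilla and Vera about vacuum limits is
answered in the negative.
\end{abstract}

\section{Introduction}
Exact solutions give direct access to the non-linear interaction between
gravitational waves and matter, and they are the natural test for perturbative
and numerical work. In cosmology the simplest setting for this interaction is
that of spacetimes with an Abelian group $G_2$ of isometries acting on
spacelike surfaces \cite{ES,KR,WE}. For vacuum and stiff fluids the area of the
orbits obeys a free wave equation, and many solutions are available. For
$p=\gamma\varrho$ with $\gamma<1$ the area couples to the matter, and solutions
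have been found only under further assumptions. These include separability in
comoving \cite{WG,RS,MS} or non-comoving \cite{SV98} coordinates, homothetic or
conformal symmetry \cite{CS,MW}, and conditions on the norms of the Killing
vectors \cite{Mars}.

The literature on waves shows the same division. Wainwright and Marshman
\cite{WM} found travelling waves of arbitrary profile in vacuum and in a stiff
fluid, and Alekseev \cite{Al} found analogous waves for other massless fields.
Bi\v c\'ak and Griffiths \cite{BG} constructed waves propagating into
Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) universes with a stiff fluid,
and pointed out the difficulty of more realistic equations of state. Solitonic
perturbations of the radiation FLRW models exist \cite{IV}, but their source is
no longer a perfect fluid. Waves in those models are otherwise usually treated
in the linear approximation, see e.g.\ \cite{HO}.

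The closest earlier result is that of Senovilla and Vera \cite{SV}. They gave a
three-parameter family of self-similar $\gamma$-law models, whose
$p=\varrho/3$ members describe a gravitational wave on one particular
anisotropic Bianchi V solution of Ruban \cite{Ru}. That family has no FLRW
member and no free function, and its wave is tied to a tilt of the fluid. We are
not aware of a later extension of it.

Our purpose is to remove these restrictions. We observe that the models of
\cite{SV} have an invariant property: the 2-metric orthogonal to the orbits
becomes flat when divided by a suitable power of their area element. We then
find {\it all} the diagonal solutions with this property for $\gamma\neq0,-1/3$.
The variables used are suggested by the factorized form of the known Bianchi I
and V solutions \cite{Ja,Ru}. The simplest of the new metrics is
\be
\d s^2=(t^2-H^2)\left[-\d t^2+\d x^2+
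\left(\frac{t+H}{t-H}\right)^{\sqrt3}\d y^2+
\left(\frac{t-H}{t+H}\right)^{\sqrt3}\d z^2\right],
\label{simple}
\ee
with $H=\epsilon/(t-x)$ and $\varrho=3p=3(t^2-H^2)^{-2}$. To our knowledge, this
metric and its open counterpart are the first exact inhomogeneous travelling
waves on a radiation FLRW background whose source remains a $p=\varrho/3$
perfect fluid. Their profile is fixed by the field equations. To obtain a free
profile we combine the new solutions with the device of \cite{WM}, at the price
of adding a scalar field unless $\gamma=-3/13$.

The paper is arranged as follows. Section \ref{models} lists the solutions,
proves that the list is complete, and examines their Weyl tensor and
symmetries. In Section \ref{sub} we settle the question on vacuum limits raised
in \cite{SV}, and then treat the FLRW waves, the waves of arbitrary profile and
the dust case. The signature is $+2$ and $8\pi G=c=1$. All functions are smooth.
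Subscripts $u,v,f,t,x$ on scalar functions denote derivatives, and a prime is
the derivative of a function of a single null coordinate.

\section{The models}
\label{models}
We first write down the solutions and then derive them.

\subsection{The line-elements}
\label{line}
For $-1/3\leq\gamma<1$ define
\[
\lambda\equiv\frac{\gamma}{1-\gamma},\qquad
l\equiv\sqrt{\lambda+1/4},\qquad m\equiv1+2\lambda,
\]
and, if $\gamma\neq0$, also $n\equiv4\lambda$ and $N\equiv m^2/n$. In null
coordinates $f,g$ the line-element is
\be
\d s^2=-(AB)^{2\lambda}E\,\d f\,\d g+A^{1+2l}B^{1-2l}\d y^2
+A^{1-2l}B^{1+2l}\d z^2 ,
\label{ds}
\ee
on a region where $A,B>0$. In what follows $C>0$ is a constant and $h=h(f)$.

{\bf Family I} has $A=g+h$, $B=f$, and one of
\begin{align}
\mbox{Ia:}\quad&E=Cf^{-km^2}|g|^{-1/k},&&
f^2h_{ff}+(km^2-8\lambda)fh_f+km^2h=0,\label{Ia}\\
\mbox{Ib:}\quad&E=Ce^{g},&&f^2h_{ff}-8\lambda fh_f=-m^2 .\label{Ib}
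\end{align}
In Ia, $k\neq0$ is a free constant and $kg<0$.

{\bf Family II}, defined for $\gamma\neq0$, has $A=|f+g+h|$ and $B=|f+g-h|$.
With $\eta$ the sign of $(f+g)^2-h^2$, one has
\begin{align}
\mbox{IIa:}\quad&E=\eta C,&&hh_{ff}-nh_f^2=N-n,\label{IIa}\\
\mbox{IIb:}\quad&E=\eta C|f|^{-N}|g|^{-n},&&
h\left(h_{ff}+Nh_f/f\right)-nh_f^2=N-n,\label{IIb}
\end{align}
where $\eta n>0$ in IIa and $\eta nfg<0$ in IIb.

The equations of Family I are of Euler type, so their solutions are elementary.
In Ia,
\be
h=c_1f^{\sigma_1}+c_2f^{\sigma_2},\qquad
(1+\sigma_1)(1+\sigma_2)=8l^2,\qquad\sigma_1\sigma_2=km^2 ,
\label{sig}
\ee
with the usual logarithm for a double root. The exponents may be complex
conjugate, and then $h$ oscillates. Equation (\ref{IIa}) has the first integral
$h_f^2=c|h|^{2n}+1-N/n$. We leave (\ref{IIb}) as an ordinary differential
equation for general $\gamma$. Both are solved explicitly for $\gamma=1/3$ in
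subsection \ref{rad}.

To characterize these metrics, write an orthogonally transitive Abelian $G_2$
metric as
\be
\d s^2=-F^2\d u\,\d v+W\left[e^{2\psi}\d y^2+e^{-2\psi}(\d z+\omega\,\d y)^2\right],
\label{gen}
\ee
with all functions depending on $u,v$. It is diagonal when $\omega=0$. Our first
result is the following.

\medskip\noindent
{\bf (A)} {\it Every member of Families I and II is a perfect-fluid solution with
$p=\gamma\varrho$ and $\varrho>0$. Conversely, let $-1/3<\gamma<1$,
$\gamma\neq0$. Every diagonal solution (\ref{gen}) with $p=\gamma\varrho$ and
$\varrho>0$ for which the 2-metric $W^{-2\lambda}F^2\d u\,\d v$ is flat is
locally isometric to one of them.}

\medskip
The proof occupies the next two subsections.

\subsection{The perfect fluid}
\label{fluid}
Put $w\equiv\log W$ and, for $i,j\in\{u,v\}$,
\[
\Sigma_{ij}\equiv\tfrac12w_iw_j+2\psi_i\psi_j+\tfrac12e^{-4\psi}\omega_i\omega_j .
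\]
The Ricci tensor of (\ref{gen}) splits into two blocks. The first is
\be
R_{uu}=-w_{uu}+2w_u\frac{F_u}{F}-\Sigma_{uu},\qquad
R_{uv}=-2(\log F)_{uv}-w_{uv}-\Sigma_{uv},
\label{ric}
\ee
with $R_{vv}$ analogous to $R_{uu}$. The block along the orbits has trace
$4W_{uv}/(WF^2)$, and its trace-free part vanishes if and only if
\be
\begin{split}
&(W\psi_u)_v+(W\psi_v)_u=-We^{-4\psi}\omega_u\omega_v,\\
&(We^{-4\psi}\omega_u)_v+(We^{-4\psi}\omega_v)_u=0 .
\end{split}
\label{wave}
\ee
The field equations are
$R_{\alpha\beta}=(\varrho+p)U_\alpha U_\beta+\frac12(\varrho-p){\rm g}_{\alpha\beta}$.
The block structure forces the velocity $\vec U$ to be orthogonal to the orbits,
so its components satisfy $4U_uU_v=F^2$. The equation of state reads
$p=\lambda(\varrho-p)$, and it gives $\varrho+p=m(\varrho-p)$. The field equations
with $\varrho>0$ are therefore equivalent to (\ref{wave}) together with
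\be
R_{uv}=2\lambda\frac{W_{uv}}{W},\qquad
R_{uu}R_{vv}=m^2\frac{W_{uv}^2}{W^2},\qquad R_{vv}>0,\qquad W_{uv}>0 .
\label{ein}
\ee
The density is then given by $\varrho-p=4W_{uv}/(WF^2)$.

Now let $\omega=0$. The flatness hypothesis means that $u$ and $v$ can be chosen
locally so that $F=W^\lambda$. We introduce positive functions $A,B$ by
\[
W=AB,\qquad\psi=l\log(A/B),
\]
which is no restriction when $l\neq0$. Then
\[
\Sigma_{ij}=m\left(\frac{A_iA_j}{A^2}+\frac{B_iB_j}{B^2}\right)
-2\lambda\,\frac{A_iB_j+A_jB_i}{AB},
\]
and substitution gives
\begin{align*}
(W\psi_u)_v+(W\psi_v)_u&=2l\,(BA_{uv}-AB_{uv}),\\
WR_{uv}-2\lambda W_{uv}&=-4l^2(BA_{uv}+AB_{uv}).
\end{align*}
Both expressions vanish if
\be
A_{uv}=B_{uv}=0,
\label{free}
\ee
and for $l\neq0$ only then. Thus the area element, which no longer solves the
free wave equation, is a {\it product} of two solutions of it. Given
(\ref{free}), we have $WR_{uu}=P$, $WR_{vv}=Q$ and $W_{uv}=S$, where
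\begin{align*}
P&\equiv8\lambda A_uB_u-AB_{uu}-BA_{uu},\\
Q&\equiv8\lambda A_vB_v-AB_{vv}-BA_{vv},\\
S&\equiv A_uB_v+A_vB_u .
\end{align*}
All that remains of the field equations is
\be
PQ=m^2S^2,\qquad Q>0,\qquad S>0,
\label{main}
\ee
and the fluid variables are
\be
\varrho=\frac{4S}{(1-\gamma)(AB)^m},\qquad
U_\alpha\d x^\alpha\propto mS\,\d u+Q\,\d v .
\label{rho}
\ee

\subsection{The general solution}
\label{solve}
We work on a coordinate rectangle. By (\ref{free}), $(A,B)=X(u)+Y(v)$ for two
plane curves $X$ and $Y$, which are regular because $S\neq0$.

\subsubsection{One of the two curves is straight}
Suppose that neither curve is straight. On a smaller rectangle both
$\det(X',X'')$ and $\det(Y',Y'')$ are then nowhere zero. We show that this
forces $\gamma=0$. The idea is to evaluate (\ref{main}) and its derivatives at
$S=0$. Since $S$ has no zero on the rectangle, this must be done algebraically.

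Let ${\cal R}$ be the ring of finite sums of products $a(u)b(v)$ of smooth
functions. It contains $P,Q,S$ and all their derivatives. From (\ref{free}),
\be
P_v=-S_u,\qquad Q_u=-S_v,\qquad
SS_{uv}-S_uS_v=-\det(X',X'')\det(Y',Y'').
\label{ids}
\ee
The last expression is invertible in ${\cal R}$.

The function $S$, on the other hand, is not. Shrinking the rectangle, we may
assume $A_uA_v\neq0$. Then $S=A_uA_v(r_1(u)+r_2(v))$, where $r_1=B_u/A_u$ and
$r_2=B_v/A_v$ are strictly monotonic. By Cauchy's determinant formula, the
square matrices $[1/S(u_i,v_j)]$ built with distinct $u_i$ and distinct $v_j$ are
non-singular, whatever their size. For an element of ${\cal R}$ such matrices
have bounded rank, so $1/S\notin{\cal R}$.

Hence $S$ lies in a maximal ideal of ${\cal R}$. We compute in the quotient,
which is a field containing the real numbers. There $S=0$, and $S_uS_v\neq0$ by
(\ref{ids}). The identity $PQ=m^2S^2$ and its first derivatives give
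\[
PQ=0,\qquad P_uQ=PS_v,\qquad PQ_v=QS_u ,
\]
so that $P=Q=0$. Its second derivatives then give
\[
P_uQ_u=m^2S_u^2,\qquad P_vQ_v=m^2S_v^2,\qquad P_uQ_v+P_vQ_u=2m^2S_uS_v .
\]
By (\ref{ids}), the first two yield $P_u=-m^2S_u^2/S_v$ and
$Q_v=-m^2S_v^2/S_u$. The third becomes $(m^2-1)^2S_uS_v=0$. As $m>0$, we get
$m=1$, that is, $\gamma=0$.

For $\gamma\neq0$ we may therefore assume, after interchanging $u$ and $v$ if
necessary, that $Y=g(v)(e_1,e_2)$ with constant $e_1,e_2$. We are still free to
interchange $A$ and $B$, and to multiply them by positive constants, since these
operations are absorbed by linear changes of $u,y,z$. Two cases remain.

\subsubsection{The case $e_1e_2=0$}
Here we can take $A=g(v)+h(u)$ and $B=f(u)$. Then
\[
S=f'g',\qquad Q=-fg'',\qquad P=8\lambda f'h'-(g+h)f''-fh'',
\]
and the equation in (\ref{main}) reads
\be
m^2\frac{g'^2}{g''}=-\frac{fP}{f'^2}
=\frac{ff''}{f'^2}\,g+\frac{f\,(fh''+hf''-8\lambda f'h')}{f'^2}.
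\label{sepI}
\ee
The left-hand side does not depend on $u$, so the two coefficients on the right
are constants, say $km^2$ and $k_0m^2$. Using $f$ as the independent variable for
$h$, we find that (\ref{sepI}) is equivalent to
\[
\frac{f''}{f'^2}=\frac{km^2}{f},\qquad\frac{g''}{g'^2}=\frac1{kg+k_0},\qquad
f^2h_{ff}+(km^2-8\lambda)fh_f+km^2h=k_0m^2 .
\]
The inequalities in (\ref{main}) say that $kg+k_0<0$ and $f'g'>0$. If $k\neq0$,
opposite shifts of $g$ and $h$ make $k_0=0$. If $k=0$, a rescaling of $A$ makes
$k_0=-1$. Since $\d u\,\d v=E\,\d f\,\d g$ with $E=1/(f'g')$, these are exactly
(\ref{Ia}) and (\ref{Ib}). The fluid is given by (\ref{rho}) with
\be
S=\frac1E,\qquad U_\alpha\d x^\alpha\propto m\frac{\d f}{f}-\frac{\d g}{kg+k_0}.
\label{fluI}
\ee

\subsubsection{The case $e_1e_2\neq0$}
Now we can take $e_i=\pm1$, $e_1A=f+g+h$ and $e_2B=f+g-h$, with $f,h$ functions
of $u$. With $\eta=e_1e_2$ we have $S=2\eta f'g'$, $P=2\eta f'^2\Pi$ and
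$Q=2\eta g'^2D$, where
\[
\Pi\equiv\frac{n(f'^2-h'^2)-(f+g)f''+hh''}{f'^2},\qquad
D\equiv n-(f+g)G,\qquad G\equiv\frac{g''}{g'^2}.
\]
The equation to be solved is $\Pi D=m^2$.

If $G\equiv0$ it says $\Pi=N$, which is equivalent to $f''=0$ together with the
equation in (\ref{IIa}).

Otherwise, take an interval on which $G\neq0$. As a function of $f$, $1/D$ is
rational with a single simple pole, at $f=n/G-g$. Since $1/D=\Pi/m^2$ is affine
in $g$, the functions obtained for any three distinct values of $g$ obey a linear
relation with non-zero coefficients. Their poles must coincide, so $n/G-g$ is
constant. Opposite shifts of $f$ and $g$ then give $G=n/g$. This cannot tend to
zero at finite $g$, so it holds on the whole rectangle. Thus $D=-nf/g$, and the
equation becomes $\Pi=-Ng/f$. This is equivalent to $f''/f'^2=N/f$ together with
the equation in (\ref{IIb}).

In both subcases $E=1/(f'g')$ has the stated form, and the inequalities in
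(\ref{main}) give the stated signs. The fluid has $S=2/|E|$ and
\be
U_\alpha\d x^\alpha\propto m\,\d f+n\,\d g\quad\mbox{(IIa)},\qquad
U_\alpha\d x^\alpha\propto m\frac{\d f}{f}-n\frac{\d g}{g}\quad\mbox{(IIb)}.
\label{fluII}
\ee
In each of the two cases the final equations are equivalent to (\ref{main}), so
both halves of (A) are proved.

\subsection{The Weyl tensor}
\label{weyl}
For a diagonal perfect-fluid metric (\ref{gen}), use the null tetrad formed by
$\sqrt2F^{-1}\partial_v$, $\sqrt2F^{-1}\partial_u$ and the usual complex
combinations of the unit vectors along $\partial_y,\partial_z$. Then
$\Psi_1=\Psi_3=0$ and
\be
\Psi_0=-\frac2{F^2}\left[\psi_{vv}+(w-2\log F)_v\psi_v\right],\qquad
\Psi_2=\frac\varrho6+\frac{4\psi_u\psi_v-w_uw_v}{2F^2},
\label{psis}
\ee
while $\Psi_4$ is obtained from $\Psi_0$ by changing $v$ to $u$. The Petrov type
is I where $\Psi_0\Psi_4(\Psi_0\Psi_4-9\Psi_2^2)\neq0$.

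Suppose that one of our solutions reaches a zero of $A$ at which
$BA_uA_v\neq0$. Near it
\[
F^2(\Psi_0,\Psi_2,\Psi_4)=\frac{2\lambda}{A^2}
\left(2lA_v^2,\;A_uA_v,\;2lA_u^2\right)+O(A^{-1}).
\]
The same holds at a zero of $B$, with $A\to B$ and $l\to-l$. The type is thus I
near such a zero unless $\lambda=0$, $l=0$ or $l=3/2$, that is, unless
$\gamma=0,-1/3,2/3$. This applies to every member of Ia with $k>0$, since
$h$ is then positive and non-constant, and $g$ can decrease to $-h$.

\subsection{The symmetries. Self-similar cases}
\label{sym}
Let $\vec\xi$ be a conformal Killing vector in a region of type I. Its flow
preserves the principal directions of the Weyl tensor, and hence the four
coordinate directions $\partial_u,\partial_v,\partial_y,\partial_z$. Each of its
components therefore depends only on the corresponding coordinate. The conformal
Killing equations reduce to
\be
2\vec\xi(\log F)+\partial_u\xi^u+\partial_v\xi^v
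=\vec\xi(w+2\psi)+2\partial_y\xi^y=\vec\xi(w-2\psi)+2\partial_z\xi^z .
\label{ckv}
\ee
It follows that $\partial_y\xi^y$, $\partial_z\xi^z$ and
$c\equiv\vec\xi(\log(A/B))$ are constants. If $\xi^u=\xi^v=0$, then $\vec\xi$ is
a constant combination of $\partial_y$ and $\partial_z$.

In Ia the definition of $c$ reads $\vec\xi(g)+\vec\xi(h)=M(g+h)$, with
$M=c+\vec\xi(f)/f$. Differentiating with respect to $g$ shows that $M$ is
constant. Hence, for some constant $g_0$,
\[
\vec\xi(f)=(M-c)f,\qquad\vec\xi(g)=Mg+g_0,\qquad(M-c)fh_f-Mh=-g_0 .
\]
The left-hand side of the last relation solves the Euler equation in (\ref{Ia}).
A non-zero constant does not, so $g_0=0$. Thus $M=c=0$ unless $h$ is a multiple
of a single real power of $f$. {\it With that exception, the type I members of Ia
have no Killing, homothetic or conformal vector beyond those of the $G_2$.}

If $h=c_1f^{\sigma_1}$, the map $(f,g)\to(sf,s^{\sigma_1}g)$, combined with
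rescalings of $y$ and $z$, multiplies the metric by
\be
s^{(\sigma_2-m)(m-\sigma_1\sigma_2)/\sigma_2},
\label{hom}
\ee
so these members are self-similar. The models of \cite{SV} with $\varrho>0$ are
among them. In terms of the parameters $\mu,\nu$ of that paper they are given by
\[
\sigma_1=-\frac{(5\nu-3)\lambda+\nu}{(\nu+1)\lambda+1},\qquad
\sigma_2=m\,\frac{1+\nu}{1-\nu},
\]
with $h=f^{\sigma_1}=e^{\mu(t-x)/2}$ and $g=-e^{-\mu(t+x)/2}$. For
$\sigma_1\neq\sigma_2$, restoring the second term of (\ref{sig}) amounts to the
replacement
\[
1-e^{-\mu t}\;\longrightarrow\;1-e^{-\mu t}
+c_2\exp\left[\frac{\mu(\sigma_2-\sigma_1)}{2\sigma_1}(t-x)\right]
\]
everywhere in the line-element of \cite{SV}. By (\ref{fluI}) the velocity remains
parallel to $\partial_t+\nu\partial_x$. The amplitude $c_2$ is therefore
independent of the tilt $\nu$, and it can be switched on in the non-tilted
Bianchi models as well.

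\section{Particular subfamilies and extensions}
\label{sub}
We begin with the radiation models of \cite{SV}, and then turn to the waves
contained in Family II and to those built on Family I.

\subsection{The vacuum limits}
\label{vac}
In support of the wave interpretation, it was conjectured in \cite{SV} that every
vacuum limit of their $p=\varrho/3$ models as $\nu\to-1$, in the sense of Geroch
\cite{Ge}, is a plane wave. This is not the case. With $J_0\equiv1-e^{-\mu t}$,
those models are
\begin{align*}
\d s^2={}&e^{\mu K(t-\nu x)}(e^{\mu t}-1)(-\d t^2+\d x^2)\\
&+e^{b_+(t-x)}J_0^{1+\sqrt3}\d y^2+e^{b_-(t-x)}J_0^{1-\sqrt3}\d z^2 ,
\end{align*}
where
\[
K=\frac{4\nu(3\nu+1)}{(1-\nu^2)(3-7\nu)},\qquad
b_\pm=\mu\left[1+\frac{4\nu(1\mp\sqrt3)}{3-7\nu}\right].
\]
Fix $\mu$ and put $\delta=(1+\nu)^2$, $t=\delta T$, $x=x_0+\delta X$, with $x_0$
defined by $\mu\delta^3e^{-\mu K\nu x_0}=1$. As $\nu\to-1$ we have $K\delta\to0$
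and $b_\pm\delta\to0$. After constant rescalings of $y$ and $z$, the metrics
converge with all derivatives, on compact subsets of $T>0$, to
\[
\d s^2=T(-\d T^2+\d X^2)+T^{1+\sqrt3}\d y^2+T^{1-\sqrt3}\d z^2 .
\]
This is a Kasner vacuum of Petrov type I, and so it is not a plane wave. In the
next subsection we identify the waves by criteria that do not involve vacuum
limits.

\subsection{The $p=\varrho/3$ subfamily. Waves in FLRW backgrounds}
\label{rad}
For $\gamma=1/3$ we have $2l=\sqrt3$ and $m=n=N=2$. Equations (\ref{IIa}) and
(\ref{IIb}) then say that either $h=0$, or $1/h$ is an affine function of $f$ (in
IIa) or of $1/f$ (in IIb). We take $\eta=1$, label the two cases by $\kappa=0,1$,
and set
\begin{align*}
\kappa=0:&\quad f=\tfrac12(t-x),\quad g=\tfrac12(t+x),\quad C=4,\\
\kappa=1:&\quad f=\tfrac12e^{t-x},\quad g=-\tfrac12e^{-t-x},\quad C=\tfrac14 .
\end{align*}
Other values of $C$ only change the overall scale. The line-element becomes
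\be
\d s^2=\Omega^2\left[-\d t^2+\d x^2+
e^{-2\kappa x}\left(e^{2\psi}\d y^2+e^{-2\psi}\d z^2\right)\right],
\label{frw}
\ee
with
\[
\Omega^2=a^2-H^2,\qquad e^{2\psi}=\left(\frac{a+H}{a-H}\right)^{\sqrt3}.
\]
Here $a=e^{\kappa x}(f+g)$ and $H=e^{\kappa x}h$ are given, in terms of constants
$\epsilon,\alpha,\beta$, by
\begin{align*}
\kappa=0:&\quad a=t,&&H=\frac{\epsilon}{\alpha+\beta(t-x)},\\
\kappa=1:&\quad a=\sinh t,&&H=\frac{\epsilon}{\alpha e^{-t}+\beta e^{-x}} .
\end{align*}
By (\ref{rho}) and (\ref{fluII}) the coordinates are comoving, and
\[
\vec U=\Omega^{-1}\partial_t,\qquad\varrho=3p=3\,\Omega^{-4}.
\]
For $\epsilon=0$ these are the flat and open radiation FLRW universes. For
$\beta=0$ they are known Bianchi I and V models \cite{Ja,Ru}. The metric
(\ref{simple}) is the case $\kappa=\alpha=0$, $\beta=1$.

\medskip\noindent
{\bf (B)} {\it Let $\epsilon,\beta>0$, and consider (\ref{frw}) on the region
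$0<H<a$, with $y,z$ real. Then:
\begin{enumerate}
\item To first order in $\epsilon$ it is a pure tensor perturbation of FLRW.
\item Every past-inextendible causal curve ends at a spacelike big bang, where
$\varrho\to\infty$.
\item Every causal geodesic is future complete, and the model isotropizes along
every fluid line.
\item Its only conformal Killing vectors are the constant combinations of
$\partial_y$ and $\partial_z$. In particular it is neither spatially homogeneous
nor self-similar.
\end{enumerate}}

\subsubsection{The wave}
To first order in $\epsilon$ the quantities $\Omega$, $\varrho$ and $\vec U$ keep
their FLRW values, while
\[
\psi=\sqrt3\,\frac{e^{\kappa x}h}{a(t)}+O(\epsilon^3),
\]
with $h$ a function of $t-x$ alone. The metric perturbation has mixed components
$2\psi\,{\rm diag}(0,0,1,-1)$, and it is trace-free and divergence-free. This
proves item 1. The mode travels in the $x$ direction at the speed of light, and
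no sound wave accompanies it at this order.

The wave is also visible in the exact curvature. With
$\partial_\pm\equiv\frac12(\partial_t\pm\partial_x)$, the formulas (\ref{psis})
in the null coordinates $t\pm x$ give
\begin{gather*}
\Psi_0=-2\Omega^{-2}(\partial_+^2\psi-\kappa\partial_+\psi),\qquad
\Psi_4=-2\Omega^{-2}(\partial_-^2\psi+\kappa\partial_-\psi),\\
\Psi_2=\tfrac43\Omega^{-2}\partial_+\psi\,\partial_-\psi .
\end{gather*}
For $\kappa=0$, as $t\to\infty$ along a ray $t-x=\mbox{const}$, we find
\[
\Psi_4=-2\sqrt3\,H''t^{-3}+O(t^{-4}),\qquad\Psi_0,\Psi_2=O(t^{-5}),\qquad
\varrho=O(t^{-4}).
\]
Since $H''\neq0$, the curvature in the frame of the fluid is dominated there by a
transverse field of type N.

\subsubsection{Singularity structure}
In the region considered $A=f+g+h$, $B=f+g-h$ and $0<h<f+g$. Primes now refer to
$t-x$. Clearly $\partial_+B>0$. Also $\partial_-B=f'-h'>0$. For $\kappa=0$ this
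holds because $h'<0$, and for $\kappa=1$ because
\[
h'=\frac{\alpha e^{x-t}}{\alpha e^{x-t}+\beta}\,h<h\leq f+g<f=f' .
\]
These inequalities persist at $B=0$. So $B$ is a time function, and $B=0$ is a
spacelike curve in the $(t,x)$ plane.

If $h$ is positive at some value of $t-x$, its explicit form shows that it stays
positive, with $h$ and $h'$ bounded, for all larger values. Each line
$x=\mbox{const}$ lies in the region for large $t$, and cannot leave it towards the
future once it has entered. The region is thus connected.

Along a past-inextendible causal curve, $t+x$ and $t-x$ are non-increasing and
their sum is positive, so both converge. The limit is not a pole of $h$, because
$h<f+g$. If $B$ were positive there, the metric would be regular, $y$ and $z$
would converge too, and the curve would have an endpoint. Hence $B\to0$,
$\Omega^2=e^{2\kappa x}AB\to0$ and $\varrho\to\infty$. The proper time elapsed is
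at most $\int\Omega\,\d t<\infty$. This proves item 2.

Along the fluid lines $B$ vanishes as the power $2/3$ of proper time. The
singularity is therefore of Kasner type, with exponents $1/3$ and
$(1\mp\sqrt3)/3$.

\subsubsection{Future behaviour}
In the causal future of any point, $h$ and $h'$ are bounded, while $t$ and $B$
are bounded below by positive constants. Consequently $A/B=1+2h/B$,
$\partial_t\log A$ and $\partial_t\log B$ are bounded there. Since
$\Omega^2=e^{2\kappa x}AB=4a^2AB/(A+B)^2$, so are
\[
\psi,\qquad\psi_t,\qquad\Omega_t/\Omega,\qquad e^{2\kappa x}/\Omega^2,
\qquad a^2/\Omega^2 .
\]
Take a future-directed causal geodesic with affine parameter $\tau$ and momenta
$p_x,p_y,p_z$, of which the last two are conserved. Its energy
${\cal E}=\Omega^2\d t/\d\tau$ satisfies
\[
{\cal E}^2=p_x^2+V,\qquad
V\equiv e^{2\kappa x}\left(e^{-2\psi}p_y^2+e^{2\psi}p_z^2\right)+\chi\,\Omega^2,
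\]
with $\chi=1$ for timelike and $\chi=0$ for null geodesics. Hamilton's equations
give $\d{\cal E}^2/\d t=V_t$, and by the bounds above
$|V_t|\leq\mbox{const}\cdot\Omega^2$. Writing $I\equiv\int\Omega^2\d t$ along the
geodesic, we obtain ${\cal E}^2\leq c_0^2(1+I)$ for some constant $c_0>0$.

While $t$ is bounded, the geodesic and its tangent therefore stay in a compact
set, so it extends to $t\to\infty$. Then $I\to\infty$ because $a^2/\Omega^2$ is
bounded, and
\[
\tau=\int\frac{\d I}{\cal E}\geq\frac2{c_0}\left(\sqrt{1+I}-1\right)\to\infty .
\]

The fluid has expansion $\theta=3\Omega_t/\Omega^2$, acceleration
$\Omega_x/\Omega^2$ and shear eigenvalues $0,\pm\psi_t/\Omega$. At fixed $x$, the
derivatives of order $j\geq0$ of $H/a$ are $O(t^{-2-j})$ if $\kappa=0$ and
$O(e^{-t})$ if $\kappa=1$. Thus $\Omega/a\to1$ and $\psi\to0$. The shear and
acceleration divided by $\theta$, and the Weyl scalars divided by $\theta^2$, are
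all $O(t^{-2})$ if $\kappa=0$ and $O(e^{-t})$ if $\kappa=1$. This proves item 3.

\subsubsection{Absence of further symmetries}
By subsection \ref{weyl} the Petrov type is I near the big bang, so (\ref{ckv})
holds there. In the coordinates $u,v$ of subsection \ref{fluid} we have $F^2=W$,
and (\ref{ckv}) shows that $\partial_u\xi^u+\partial_v\xi^v$ is constant. Hence
$\xi^v$ is affine in $v$. As $v$ is affine in $g$ for $\kappa=0$ and in $1/g$ for
$\kappa=1$, we get $\vec\xi(g)=q_0+q_1g+q_2g^2$ with constant $q_i$, and $q_0=0$
if $\kappa=1$. The condition $\vec\xi(\log(A/B))=c$ reads
\[
(f+g)\vec\xi(h)-h\left[\vec\xi(f)+q_0+q_1g+q_2g^2\right]
=\tfrac c2\left[(f+g)^2-h^2\right].
\]
The coefficients of $g^2$ and $g$ give $-2q_2h=c$ and $\vec\xi(h)-q_1h=cf$. If
$c\neq0$ these would make $h$, and then $f$, constant. So $c=q_2=0$, and what is
left is
\[
\vec\xi(f)=q_1f-q_0,\qquad(q_1f-q_0)h_f=q_1h .
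\]
For $\kappa=0$ a translation of $x$ makes $\alpha=0$. Then $h\propto1/f$, which
forces $q_0=q_1=0$. For $\kappa=1$ we have
$fh_f/h=\alpha/(\alpha+2\beta f)\neq1$, so again $q_1=0$. Thus $\vec\xi$ is a
constant combination of $\partial_y$ and $\partial_z$ on an open set, and hence on
the whole connected spacetime. This completes the proof of (B).

\subsection{Waves of arbitrary profile}
\label{arb}
The waves of Wainwright and Marshman \cite{WM} rest on the fact that any
$\omega(u)$ solves the second equation in (\ref{wave}) if $We^{-4\psi}$ does not
depend on $v$. Family I allows this to be used when $p\neq\varrho$, because $h$
can absorb the energy of the wave. We admit a massless scalar field $\phi$,
normalized so that it adds $\partial_\alpha\phi\,\partial_\beta\phi$ to the Ricci
tensor.

\medskip\noindent
{\bf (C)} {\it Let $-3/13\leq\gamma<1$ and $k\neq0$, let $\omega(f)$ be an
arbitrary function, and let $h(f)$ solve the linear equation
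\be
f^2h_{ff}+(km^2-8\lambda)fh_f+km^2h=-\tfrac12f^3\omega_f^2 .
\label{forced}
\ee
With $A=g+h$ and $E$ as in (\ref{Ia}), on the region $A>0$, $f>0$, $kg<0$, the
fields
\be
\begin{split}
\d s^2&=-(Af)^{2\lambda}E\,\d f\,\d g+
\sqrt{Af}\left[A\,\d y^2+f(\d z+\omega\,\d y)^2\right],\\
\phi&=\sqrt{2\lambda+3/8}\;\log(A/f),
\end{split}
\label{arbds}
\ee
solve the Einstein equations for a massless scalar field and a $\gamma$-law fluid
with $\varrho>0$. The fluid is given by (\ref{rho}) and (\ref{fluI}) with $B=f$
and $k_0=0$. For $\gamma=-3/13$ the scalar field vanishes.}

\medskip
To prove this, use the coordinates $u,v$ of Ia. We have $W=AB$ and $F=W^\lambda$
as before, but now $\psi=\frac14\log(A/B)$. Since (\ref{free}) still holds,
$\log(A/B)$ solves the wave equation of the spacetime. This gives the equation
for $\phi$ and, as $\omega_v=0$, the first equation in (\ref{wave}). The second
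holds because $We^{-4\psi}=f^2$.

The scalar field replaces $R_{ij}$ by $R_{ij}-\phi_i\phi_j$ in (\ref{ein}). Its
amplitude has been chosen so that
\[
2\psi_i\psi_j+\phi_i\phi_j=2l^2\,\partial_i\log(A/B)\,\partial_j\log(A/B).
\]
The computation of subsection \ref{fluid} is therefore unchanged, except that $P$
becomes $P-\frac12f^2\omega_u^2$. This adds $\frac12f^3\omega_f^2$ to the
right-hand side of (\ref{sepI}), and (\ref{forced}) compensates for it. Finally,
$2\lambda+3/8=(3+13\gamma)/(8(1-\gamma))$, which completes the proof.

The function $\omega$ cannot be removed by a change of Killing basis. Two
independent Killing vectors $y_i\partial_y+z_i\partial_z$ are orthogonal when
\[
Ay_1y_2+f(z_1+\omega y_1)(z_2+\omega y_2)=0 .
\]
Since $A$ depends on $g$, this requires $y_1y_2=0$, and then $\omega$ must be
constant.

Equation (\ref{forced}) is solved by quadratures. For $\gamma\neq0$ take
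$k=3\gamma/m$, so that $\sigma_1=3\gamma$ and $\sigma_2=m$. Where $\omega=0$ and
$h=f^{3\gamma}$, the scaling of subsection \ref{sym} is an isometry by
(\ref{hom}). Its orbits are spacelike because $kg<0$, so the metric there is
spatially homogeneous. Choosing $\omega_f$ of compact support, and these data
ahead of the support, gives a smooth sandwich wave of arbitrary profile advancing
into an exact Bianchi universe.

For radiation, put $C=1$, $f=e^{t-x}$, $g=-e^{-t-x}$ and $h=f\,j(t-x)$. Then
(\ref{arbds}) becomes
\[
\d s^2=e^{2t}J\left[-\d t^2+\d x^2+
e^{-2x}\left(J^{1/2}\d y^2+J^{-1/2}(\d z+\omega\,\d y)^2\right)\right],
\]
with a comoving fluid and
\[
J=j-e^{-2t},\qquad j''-j'=-\tfrac12\omega'^2,\qquad
\varrho=\frac{6e^{-4t}}{J^2},\qquad\phi=\sqrt{11/8}\,\log J .
\]
Ahead of the wave $j=1$ and $\omega=0$. This is a Bianchi V universe containing
radiation and a homogeneous scalar field. We have not found waves of arbitrary
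profile for radiation alone.

\subsection{The dust case}
\label{dust}
For $\gamma=0$ our hypothesis says that the 2-metric orthogonal to the orbits is
itself flat. Family I remains valid, but we claim no novelty for it in this case,
since dust families wider than that of \cite{SV} were already given in
\cite{SV97}. The exclusion of dust from the converse in (A) is necessary. With
$u=t-x$ and $v=t+x$, the functions
\[
A=x,\qquad B=1-t^2-x^2
\]
satisfy (\ref{free}) and give $P=Q=S=x$. They therefore solve (\ref{main}) with
$m=1$, although both $X(u)$ and $Y(v)$ are parabolas. This is the cylindrically
symmetric dust spacetime of \cite{SV00}.

\end{document}
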